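\documentclass[notitlepage]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact*}{Fact}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cb}{cb}
\newcommand{\ind}{\mathbin{\perp\!\!\!\perp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Counting Below the Square Root in Pseudofinite Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be an ultraproduct of finite structures in which definable sets of SU-rank $d$ have cardinality approximately $\mu q^d$. For finite fields the error is $O(q^{d-1/2})$. We show that an error of $o(q^{d-1/2})$ forces the theory of $M$ to be one-based, and forces every rank one type either to be stationary or to come from a bilinear pairing over a finite prime field. We deduce that on powers of a rank one set the counting is then exactly polynomial. This gives a converse to the counting theorems of Pillay and Van Abel, and classifies the one-dimensional asymptotic classes with error $o(\sqrt n)$. Neither stability nor categoricity is assumed.
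\end{abstract}

This article asks which structures allow their definable sets to be counted by polynomials. In an ultraproduct of finite structures, every definable set $X$ has a pseudofinite cardinality $|X|$, which is a nonstandard integer. The following result was proved by Pillay for strongly minimal structures and by Van Abel in general.

\begin{fact*}[\cite{pillay}, \cite{vanabel}]
Let $M$ be an ultraproduct of finite structures with uncountably categorical theory, and let $D$ be a strongly minimal set in $M$. Every definable set has cardinality $F(|D|)$ for a rational polynomial $F$ whose degree is the Morley rank of the set. In a definable family only finitely many polynomials occur, each on a definable set of parameters.
\end{fact*}

Pillay asks for the appropriate level of generality of such a theorem. Stability is not the boundary. An ultraproduct $M$ of symplectic spaces over $\mathbb F_2$ is unstable, and its definable sets have cardinalities polynomial in $|M|$. Finite fields lie on the other side. There, by \cite{cdm}, a definable set of dimension $d$ has $\mu q^d+O(q^{d-1/2})$ points, and curves of positive genus show that the error term is needed. Macpherson and Steinhorn \cite{ms} took this estimate as the definition of a one-dimensional asymptotic class.

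We show that every structure which improves on the finite field estimate, by however little, is built from stable pieces and pieces like the symplectic space. Call $M$ \emph{ranked} if its sets of SU-rank $d$ have cardinality $(\mu+o(1))q^d$, definably in parameters. Say that it has \emph{small errors} if the error is $o(q^{d-1/2})$. Definition \ref{ranked} makes this precise. The structures in the Fact have both properties. Call a type \emph{polar} if it contains a set in finite correspondence with a vector space over a finite prime field, where the space has a definable dual and its definable subsets are Boolean combinations of points and affine hyperplanes (Definition \ref{polar}). Our main result is Theorem \ref{main}:

\begin{theorem*}
Let $M$ be ranked with small errors.
\begin{enumerate}
\item The theory of $M$ is one-based.
\item Every rank one type over an algebraically closed set is stationary or polar.
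\item Let $D$ be a rank one set defined over an algebraically closed set $A$. Every definable subset of a power of $D$ has cardinality given exactly by a rational polynomial in the cardinalities of $A$-definable subsets of $D$. The degree is the SU-rank, and the polynomial depends definably on parameters. If every rank one type is non-orthogonal to $D$, this holds for all definable sets.
\end{enumerate}
\end{theorem*}

Each of the three statements becomes false if $o$ is replaced by $O$ (Example \ref{sharp}). For classes of finite structures we obtain a gap phenomenon, summarized from Propositions \ref{unstable} and \ref{classes}:

\begin{theorem*}
Let $\mathcal C$ be a one-dimensional asymptotic class whose error term in structures of size $n$ is $o(\sqrt n)$. Then in the members of $\mathcal C$ each formula defines sets of only boundedly many different sizes. Every unstable ultraproduct of $\mathcal C$ interprets a nondegenerate pairing of infinite vector spaces over a finite field.
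\end{theorem*}

Proposition \ref{iff} turns this into a characterization of such classes.

The closest earlier results assume either stability or many automorphisms. Hrushovski \cite{unimod}, extending Zil'ber's theorem on totally categorical theories, proved that unimodular minimal sets are locally modular. From this it follows that stable measurable structures are one-based \cite{elwes,kp}, as are stable pseudofinite structures of finite U-rank \cite{pillay}. Cherlin and Hrushovski \cite{ch}, relying on the classification of finite simple groups, coordinatized finite structures with few orbits on $4$-tuples by classical geometries, among them dual pairs of vector spaces. Wolf \cite{wolf} deduced exact polynomial counting for those structures. Anscombe, Macpherson, Steinhorn and Wolf \cite{amsw} showed that the homogeneous graphs admitting exact counting are the stable ones. Here the only hypothesis beyond finite rank is numerical. We do not classify all exact classes, since these may have square root terms, as orthogonal spaces do.

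Our use of the Hilbert space of a definable measure follows Hrushovski \cite{approx} and Chevalier and Hrushovski \cite{chev}. The main new steps are a fourth moment argument which turns instability into a linearity constraint on curves (Lemma \ref{four}), and a construction of a definable group from products of definable functions (Lemmas \ref{split}--\ref{group}).

\section{Notation}

Throughout, $L$ is a countable language and $M$ is an infinite ultraproduct of finite $L$-structures along a non-principal ultrafilter on $\omega$. Its theory is $T$. We work in a monster model of $T^{eq}$, so tuples and definable sets may be imaginary. Single letters denote finite tuples, and ``definable'' allows parameters. We write $P\in p$ when the formula defining $P$ belongs to the type $p$.

A \emph{closed set} is a countable algebraically closed set. Since $M$ is $\aleph_1$-saturated, we may assume whenever we count that the parameters lie in $M$. Then $|X|$ means $|X(M)|$. The symbols $O$ and $o$ refer to finite and infinitesimal hyperreal factors, and $a\gtrsim b$ means that $a\geq\epsilon b$ for some real $\epsilon>0$. Such estimates are automatically uniform in definable families, because an internal function on a hyperfinite set attains its extreme values.

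A \emph{finite correspondence} is a definable relation with finite fibers in both directions. We write $X\rightsquigarrow Y$ if there is a finite correspondence $R\subseteq X\times Y$ with domain $X$. When $Y$ is nonempty, it suffices that the domain be cofinite in $X$.

\section{Pseudofinite Cardinality and Rank}

\begin{definition}
\label{ranked}
Let $q$ be a positive infinite hyperreal. We say that $M$ is \emph{ranked} by $q$ if the following hold.
\begin{enumerate}
\item For each formula $\varphi(x,y)$ there is a finite $\emptyset$-definable partition of $\{b:\varphi(M,b)\neq\emptyset\}$ such that on each part $|\varphi(M,b)|=(\mu+o(1))q^d$, for a fixed $d\in\mathbb N$ and a fixed real $\mu>0$. We call $d$ the \emph{rank} and $\mu$ the \emph{measure} of $\varphi(M,b)$.
\item $T$ is supersimple, and $SU(a/B)$ is always the least rank of a $B$-definable set containing $a$.
\end{enumerate}
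We say that $M$ has \emph{small errors} if moreover $|\varphi(M,b)|=\mu q^d+o(q^{d-1/2})$ whenever $d\geq1$.
\end{definition}

A class of finite structures is a \emph{one-dimensional asymptotic class} \cite{ms} if, for each $\varphi(x,y)$ with $x$ a single real variable, there are a constant $C$ and finitely many reals $\mu>0$ with the following property. In each member $N$, each set $\varphi(N,b)$ either has at most $C$ elements or has size within $C|N|^{1/2}$ of some $\mu|N|$, and these cases are definable in $b$.

\begin{lemma}
\label{onedim}
An infinite ultraproduct $M$ of a one-dimensional asymptotic class is ranked by $q=|M|$. It has small errors as soon as its definable subsets in one real variable do.
\end{lemma}
\begin{proof}
Project a subset of $M^{n+1}$ to $M^n$, and partition the image by the rank and measure of the fiber. Likewise, partition a quotient by the rank and measure of the equivalence class. Both $o(1)$ and $o(q^{-1/2})$, as relative errors, are preserved by products, quotients and finite positive sums. So the estimates follow by induction. By \cite{ms}, $T$ is supersimple of SU-rank one. The two ranks in clause 2 are additive and agree with algebraic dimension on real tuples, so they agree on imaginaries too.
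\end{proof}

From now on $M$ is ranked. We write $\rk$ for rank and $\mu$ for measure. Rank is additive, and $a\ind_BC$ means $\rk(a/BC)=\rk(a/B)$. The sets of rank zero are the finite ones, so finiteness is definable and the finite members of a definable family have bounded size. If $B=\acl(Ab)$ we put $\rk(B/A)=\rk(b/A)$.

We use two standard facts about supersimple theories \cite{bpw,wagnerbook}. First, the independence theorem holds over closed sets. Second, for closed $A\subseteq B$ there is a least closed $C$ with $A\subseteq C\subseteq B$ and $a\ind_CB$. We denote it by $\cb_A(a/B)$. It has finite rank over $A$, depends only on $\tp(a/B)$, and is unchanged by nonforking extension.

The theory is \emph{one-based} if $B\ind_{B\cap C}C$ for all closed $B,C$. Equivalently, $\cb_A(a/B)\subseteq\acl(Aa)$ always.

\begin{definition}
Let $p$ be a rank one type over a closed set $A$. A \emph{curve} in $p$ is a rank one type $\tp(z/B)$, where $B\supseteq A$ is closed and $z$ is a pair of realizations of $p$. Its \emph{order} is $\rk(\cb_A(z/B)/A)$.
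\end{definition}

\begin{fact}[\cite{dpk}, \cite{wagner}]
\label{linear}
If all curves in all rank one types have order at most $1$, then $T$ is one-based.
\end{fact}

Here \cite{dpk} shows that a rank one type satisfying the hypothesis is one-based, and \cite{wagner} shows that a type analysable in one-based types is one-based. Every type of finite rank is analysable in rank one types.

\begin{lemma}
\label{stat}
If $A$ is closed, $\tp(a/A)$ is stationary and $b\in\acl(Aa)$, then $\tp(b/A)$ is stationary.
\end{lemma}
\begin{proof}
The number of nonforking extensions of $\tp(b/A)$ to any set is at most the number of conjugates of $b$ over $Aa$. If there were two over some $B$, the independence theorem would give $2^n$ over $n$ independent conjugates of $B$.
\end{proof}

The next inequality is the one behind the Welch bound \cite{welch}. By {\L}o\'s's theorem it applies to matrices indexed by definable sets.

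\begin{lemma}
\label{welch}
A real symmetric matrix $N$ with at most $n$ nonzero eigenvalues, counted with multiplicity, satisfies $(\operatorname{tr}N)^2\leq n\sum_{i,j}N_{ij}^2$.
\end{lemma}
\begin{proof}
Apply the Cauchy--Schwarz inequality to the nonzero eigenvalues.
\end{proof}

\section{Definable Functions}

Let $X$ be a set of rank $d\geq1$, defined over a closed set $A$. A \emph{definable function} on $X$ is a real function with finitely many values and definable level sets. Put $\int f=\sum_v v\,\mu(f^{-1}(v))$, the sum being over the level sets of rank $d$. This integral satisfies Fubini's theorem. In a definable family it takes finitely many values, each definably. If $M$ has small errors, then
\begin{equation}
\label{sum}
\sum_{x\in X(M)}f(x)=q^d\int f+o(q^{d-1/2}).
\end{equation}

Let $H(X)$ be the algebra of definable functions, modulo those supported on a set of rank less than $d$. It has the inner product $\langle f,g\rangle=\int fg$. For closed $B\supseteq A$, let $H_B$ be the image of the $B$-definable functions. The two lemmas of this section are known in substance (see \cite{approx,chev}).

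\begin{lemma}
\label{inner}
Let $(f_b)$ and $(g_c)$ be $A$-definable families of functions on $X$. For $b\ind_Ac$, the number $\langle f_b,g_c\rangle$ depends only on $\tp(b/A)$ and $\tp(c/A)$.
\end{lemma}
\begin{proof}
Suppose that two values $\alpha\neq\beta$ occur. Let $c_1,\ldots,c_n$ be independent conjugates of $c$. For each $\epsilon\in\{\pm1\}^n$ the independence theorem gives a conjugate $b_\epsilon$ of $b$ such that $\langle f_{b_\epsilon},g_{c_j}\rangle$ is $\alpha$ if $\epsilon_j=1$ and $\beta$ otherwise. Then
\[\Big\langle f_{b_\epsilon}-f_{b_{-\epsilon}},\sum_j\epsilon_jg_{c_j}\Big\rangle=n(\alpha-\beta).\]
Averaging over signs gives an $\epsilon$ with $\|\sum_j\epsilon_jg_{c_j}\|\leq\sqrt n\,\|g_c\|$. For large $n$ this contradicts the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}
\label{expect}
For each $f\in H(X)$ and closed $B\supseteq A$ there is a unique $E_Bf\in H_B$ with $f-E_Bf$ orthogonal to $H_B$. Moreover:
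\begin{enumerate}
\item If $B'\supseteq B$ is closed and the parameters of $f$ are independent from $B'$ over $B$, then $E_{B'}f=E_Bf$.
\item For fixed $f$, the norm $\|E_Bf\|$ takes finitely many values as $B$ varies.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=f_b$ in an $A$-definable family, and let $e=\rk(b/B)$. By Lemma \ref{inner} and compactness, there are a $B$-definable $Z\ni b$ of rank $e$ and a number $\lambda$ such that $\langle f_{b'},f_{b''}\rangle=\lambda$ on $Z^2$ outside a set of rank less than $2e$. For $B$-definable $Z'$ with $b\in Z'\subseteq Z$, let $f_{Z'}\in H_B$ be the average of the $f_{b'}$ over $Z'$ with respect to its measure. By Fubini, any two of these averages have inner product $\lambda$. So they all equal $f_Z$ in $H(X)$.

Let $b\ind_BB'$ and $g\in H_{B'}$. By Lemma \ref{inner} and compactness, for small enough $Z'$ we have $\langle f_{b'},g\rangle=\langle f,g\rangle$ on $Z'$ outside a set of rank less than $e$. Hence $\langle f_Z,g\rangle=\langle f,g\rangle$. This proves existence and statement 1, and uniqueness is clear. Finally, $\|E_Bf\|^2=\lambda$ is one of the finitely many inner products occurring in the family.
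\end{proof}

The operator $E_B$ is linear and positive. It commutes with multiplication by elements of $H_B$, with restriction to $B$-definable subsets of full rank, and with $B$-definable bijections.

\section{One-Basedness}

In this section $p$ is a rank one type over a closed set $A$. The idea is that four points forming a parallelogram on a curve constrain every coordinate of the curve at once. Lemma \ref{four} finds such quadruples when $p$ is not stationary, and Lemma \ref{relation} shows that they force linearity.

\begin{lemma}
\label{points}
Let $z^1,\ldots,z^j$ be realizations of a curve $\tp(z/B)$ of order $r$, independent over $B$. Then $\rk(z^1\ldots z^j/A)=j+\min(j,r)$. Also $\cb_A(z/B)\subseteq\acl(Az^1\ldots z^j)$ if and only if $j\geq r$.
\end{lemma}
\begin{proof}
Let $C=\cb_A(z/B)$. If $z^{j+1}$ has rank $1$ over $Az^1\ldots z^j$, then $C\subseteq\acl(Az^1\ldots z^j)$. Otherwise it has rank $2$, and by additivity adjoining it lowers the rank of $C$ by one. So $\rk(C/Az^1\ldots z^j)=\max(r-j,0)$, while $\rk(Cz^1\ldots z^j/A)=r+j$.
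\end{proof}

\begin{lemma}
\label{relation}
Let $k\geq3$, let $A'\supseteq A$, and let $w^i=(z^i,\lambda^i)$ for $1\leq i\leq k$ realize $\tp(z,\lambda/A)$. Suppose that:
\begin{enumerate}
\item any $k-1$ of the $w^i$, together with $A'$, are independent over $A$;
\item each $z^i$ is algebraic over $A'$ and the other $z^j$, and likewise for the $\lambda^i$.
\end{enumerate}
Then $\cb_A(z/\acl(A\lambda))\subseteq\acl(Az)$.
\end{lemma}
\begin{proof}
Put $e=\rk(z/A\lambda)$, $K=\cb_A(z^k/\acl(A\lambda^k))$ and $Z=\acl(A'z^1\ldots z^{k-1})$. Let
\[S_0=\acl(A'\lambda^1z^2\ldots z^{k-1}),\qquad S=\acl(S_0\lambda^2\ldots\lambda^{k-1}).\]
Then $\lambda^k\in S$. Over $S_0$ the tuples $z^k$ and $z^1$ are interalgebraic, and $z^1$ has rank $e$ over both $S_0$ and $S$. So $z^k$ has rank $e$ over each of $A\lambda^k$, $S_0$ and $S$. Therefore $K=\cb_A(z^k/S)\subseteq S_0\subseteq\acl(Z\lambda^1)$.

By symmetry $K\subseteq\acl(Z\lambda^2)$. Since $\lambda^1\ind_Z\lambda^2$, we get $K\subseteq Z=\acl(A'z^2\ldots z^k)$. Hypothesis 1 gives $\lambda^k\ind_{Az^k}Z$, so $K\subseteq\acl(Az^k)$.
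\end{proof}

The next lemma is a short form of the counting step in the theorems of Zil'ber and Hrushovski \cite{unimod}.

\begin{lemma}
\label{statcase}
If $p$ is stationary, then every curve in $p$ has order at most $2$.
\end{lemma}
\begin{proof}
Suppose that a curve realized by $z$ has order $r\geq3$ and canonical base $\acl(Ab)$. If $(z,b')\equiv_A(z,b)$ and $z\notin\acl(Abb')$, then both $\acl(Ab)$ and $\acl(Ab')$ equal $\cb_A(z/\acl(Abb'))$. By compactness there is an $A$-definable $I\subseteq Y\times Z$ containing $(z,b)$, with $\rk Y=2$ and $\rk Z=r$, such that all fibers $I_c$ for $c\in Z$ have rank at most $1$, and $I_c\cap I_{c'}$ is finite unless $c'\in\acl(Ac)$.

By Lemma \ref{points}, $b$ is algebraic over $A$ and $2r$ independent realizations of $p$. So $\tp(b/A)$ is stationary by Lemma \ref{stat}. After shrinking $Z$, the number $|I_c\cap I_{c'}|$ is therefore a constant $n\in\mathbb N$ outside a subset of $Z^2$ of rank less than $2r$.

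Consider the matrix $N_{cc'}=|I_c\cap I_{c'}|-n$. It has at most $|Y|+1=O(q^2)$ nonzero eigenvalues. Its trace is $|I|-n|Z|\gtrsim q^{r+1}$. It has $O(q^{2r-1})$ nonzero entries, all bounded except for $O(q^r)$ entries of size $O(q)$. Since $r\geq3$, the sum of their squares is $O(q^{2r-1})$. Lemma \ref{welch} gives $q^{2r+2}=O(q^{2r+1})$, a contradiction.
\end{proof}

\begin{lemma}
\label{four}
Suppose that $M$ has small errors and $p$ is not stationary. Let $u=(y_1,\ldots,y_n)$ be a tuple of realizations of $p$. Let $B\supseteq A$ be closed, with $\rk(u/B)=1$ and no $y_j$ in $B$. Then there are realizations $u^1,\ldots,u^4$ of $\tp(u/B)$, any three independent over $B$, such that for every $j$ each of $y_j^1,\ldots,y_j^4$ is algebraic over $A$ and the other three.
\end{lemma}
\begin{proof}
Choose $\varphi(y,c)$ such that both it and its negation lie in nonforking extensions of $p$. Let $C\ni c$ be $A$-definable of rank $\rk(c/A)$. For $y\models p$, the element $E_A\one_{\varphi(y,\cdot)}$ of $H(C)$ does not depend on $y$. Subtract an $A$-definable representative of it from $\one_{\varphi(y,\cdot)}$, and call the result $k_y$. For $y\models p$ we then have $E_Ak_y=0$. Also $k_y\neq0$, because it takes two values on realizations of $\tp(c/A)$ independent from $y$. Fix $P\in p$ on which $\|k_y\|$ is constant.

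Let $X\subseteq P^n$ be any rank one set in $\tp(u/B)$. For $\bar c=(c_j,c_j')_{j\leq n}\in C^{2n}$ put
\[S(\bar c)=\sum_{v\in X}\prod_{j=1}^nk_{v_j}(c_j)\,k_{v_j}(c_j').\]
Write $[y^1,\ldots,y^m]=|C|^{-1}\sum_{c\in C}\prod_ik_{y^i}(c)$. Expanding the power gives
\begin{equation}
\label{moment}
\frac1{|C|^{2n}}\sum_{\bar c}S(\bar c)^m=\sum_{v^1,\ldots,v^m\in X}\ \prod_{j=1}^n[v_j^1,\ldots,v_j^m]^2 .
\end{equation}
All terms on the right are nonnegative. For $m=2$, the diagonal terms show that the average of $S^2$ is $\gtrsim q$. By \eqref{sum}, each $S(\bar c)$ is $\alpha q+o(\sqrt q)$, with $\alpha$ from a fixed finite set of reals. The $\bar c$ with $\alpha=0$ contribute $o(q)$ to the average of $S^2$. So the proportion of $\bar c$ with $\alpha\neq0$ is $\gtrsim1/q$, and hence the average of $S^4$ is $\gtrsim q^3$.

Let $Q$ be the definable set of quadruples $(v^1,\ldots,v^4)$ such that $\int\prod_ik_{v_j^i}\neq0$ for every $j$. Take $m=4$ in \eqref{moment}. By \eqref{sum}, applied on $C$, each quadruple outside $Q$ contributes $o(1/q)$, and together they contribute $o(q^3)$. Therefore $Q\cap X^4$ has rank at least $3$.

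As $X$ was arbitrary, compactness gives $(u^1,\ldots,u^4)\in Q$ of rank at least $3$ over $B$, with each $u^i\models\tp(u/B)$. Suppose that $y_j^1$ lies outside $D=\acl(Ay_j^2y_j^3y_j^4)$. Then $E_Dk_{y_j^1}=E_Ak_{y_j^1}=0$, contrary to the definition of $Q$. The same applies to the other upper indices. In particular each $u^i$ is algebraic over $B$ and the other three. So any three have rank $3$ over $B$.
\end{proof}

\begin{proposition}
\label{onebased}
If $M$ has small errors, then $T$ is one-based.
\end{proposition}
\begin{proof}
Otherwise, by Fact \ref{linear}, some $p$ has a curve of order at least $2$. Let $m=2$ if all curves in $p$ have order at most $2$, and let $m=3$ if not. Fix a curve of order $r\geq m$, realized by $z=(x_0,y_0)$, with canonical base $\acl(Ab)$. Since $r\geq2$, the elements $x_0,y_0$ are independent over $A$ and neither lies in $\acl(Ab)$. So they are interalgebraic over $Ab$.

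Let $\lambda$ consist of $r$ further realizations of the curve, independent from each other and from $z$ over $Ab$. Put $w=(z,\lambda)$. By Lemma \ref{points},
\[\cb_A(z/\acl(A\lambda))=\acl(Ab)\not\subseteq\acl(Az).\]
We will contradict Lemma \ref{relation}.

Let $y_1,\ldots,y_s$ be a maximal independent set of coordinates of $w$. By the independence theorem there is $x\ind_Aw$ with $(x,y_j)\equiv_A(x_0,y_0)$ for all $j$. Choose $b_j$ successively with $(x,y_j,b_j)\equiv_A(x_0,y_0,b)$, each independent over $Axy_j$ from $w$ and the earlier ones. The tuple $(x,w,b_1,\ldots,b_s)$ has rank $1+s+s(r-1)=1+sr$ and is algebraic over $Axb_1\ldots b_s$. So $x,b_1,\ldots,b_s$ are independent over $A$. Put $B=\acl(Ab_1\ldots b_s)$ and $u=(x,w)$. Then $\rk(u/B)=1$ and $\rk(u/A)=1+s$.

We claim that any $m$ realizations $u^1,\ldots,u^m$ of $\tp(u/B)$ which are independent over $B$ are independent over $A$. Indeed, $x^1,\ldots,x^m,b_1,\ldots,b_s$ are independent over $A$. Work over $Ax^1\ldots x^m$. For each $j$ the tuple $(y_j^1,\ldots,y_j^m)$ is algebraic over $b_j$, and it has rank $m$ by Lemma \ref{points}. So these tuples are independent, and $\rk(u^1\ldots u^m/A)=m+sm$ as claimed. In particular no coordinate of $u$ lies in $B$.

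Suppose $m=2$. Take realizations $u^1,u^2,u^3$ independent over $B$, and put $A'=Ax^1x^2x^3$. By the claim, any two of the $w^i$ together with $A'$ are independent over $A$. For each coordinate $y$ of $w$, the curve $\tp(x,y/B)$ has order at most $2$. Its canonical base is thus algebraic over any two of the pairs $(x^i,y^i)$. So each $y^i$ is algebraic over $A'$ and the other two, and Lemma \ref{relation} applies with $k=3$.

Suppose $m=3$. By Lemma \ref{statcase}, $p$ is not stationary. Take $u^1,\ldots,u^4$ from Lemma \ref{four}. By the claim any three are independent over $A$, and Lemma \ref{relation} applies with $k=4$ and $A'=A$.
\end{proof}

\section{Polar Types}

\begin{definition}
\label{polar}
A \emph{polar group} is a definable $\mathbb F_\ell$-vector space $G$ of rank one, with $\ell$ prime, for which there are a definable $\mathbb F_\ell$-vector space $G^*$ and a definable nondegenerate bilinear pairing $G\times G^*\to\mathbb F_\ell$ satisfying the following. Every definable subset of $G$ differs by a finite set from a Boolean combination of sets $\{g:(g,\chi)=a\}$, with $\chi\in G^*$ and $a\in\mathbb F_\ell$.

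A rank one type $p$ is \emph{polar} if $P\rightsquigarrow G$ for some $P\in p$ and some polar group $G$.
\end{definition}

\begin{proposition}
\label{dichotomy}
If $M$ has small errors, then every non-stationary rank one type over a closed set is polar.
\end{proposition}

We prove this through a sequence of lemmas, assuming small errors for the rest of the section. First we show that functions on a rank one set are sums of functions with rank one parameters. Applying this to a product of two functions leads to an equation $\eta=\pi\xi$ with $\pi$ permutation-valued. The group is then found among the permutation-valued functions, and Fourier analysis shows that it is polar.

By Proposition \ref{onebased} and Lemma \ref{expect}, we now have $E_BE_C=E_{B\cap C}$. A \emph{point} over $A$ will mean a closed set of rank one over $A$.

\begin{lemma}
\label{span}
If $X$ has rank one and is defined over the closed set $A$, then $H(X)$ is the linear span of the spaces $H_C$ with $C$ a point over $A$.
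\end{lemma}
\begin{proof}
Let $f\in H(X)$. We may assume $E_Af=0$. The elements $E_Cf$ for distinct points $C$ are then orthogonal. By Bessel's inequality and Lemma \ref{expect}.2, only finitely many are nonzero. After subtracting them, we have $E_Cf=0$ for every point $C$. We show that $f=0$.

If not, choose $C=\acl(Ac)$ of least rank $d$ over $A$ with $E_Cf\neq0$. Then $d\geq2$. Enlarging $c$ within $C$, write $E_Cf=g_c$ in an $A$-definable family. Suppose $c'\equiv_Ac$ and $c'\notin C$, and put $C'=\acl(Ac')$. Then $E_{C'}g_c=E_{C\cap C'}f=0$, so $\langle g_c,g_{c'}\rangle=0$. By compactness there is an $A$-definable $Z\ni c$ of rank $d$ such that the functions $g_b$, for $b\in Z$, have the same norm, and each is orthogonal to all but finitely many of them.

The matrix $N_{bb'}=\sum_{x\in X}g_b(x)g_{b'}(x)$ has at most $|X|=O(q)$ nonzero eigenvalues, and its trace is $\gtrsim q^{d+1}$. By \eqref{sum}, the sum of the squares of its entries is $O(q^{d+2})+o(q^{2d+1})=o(q^{2d+1})$. This contradicts Lemma \ref{welch}.
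\end{proof}

We next localize. Let $r$ be a rank one type over a closed set $A$, and let $H(r)$ be the direct limit of the $H(P)$, for rank one $P\in r$, under restriction. Two functions are equal in $H(r)$ when they agree at all realizations of $r$ which are not algebraic over $A$ and their parameters. The operators $E_B$ act on $H(r)$, and Lemma \ref{span} holds there. Now $E_Af$ is a constant, which we write $\EE f$. If $f\geq0$ and $\EE f=0$, then $f$ has integral zero on some $P\in r$, so $f=0$.

For closed $B\supseteq A$, let $\Omega_B$ be the compact metrizable space of non-algebraic extensions of $r$ to $B$. Then $H_B$ is the algebra of locally constant functions on $\Omega_B$, and $\EE$ defines a probability measure of full support on $\Omega_B$. Working in $\Omega_N$ for one large closed $N$, we regard the restriction $\omega_B\in\Omega_B$ as a random variable. The operator $E_B$ is conditional expectation given $\omega_B$. Closed sets which are independent over $A$ give independent random variables. Definable functions which agree almost everywhere are equal in $H(r)$.

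A \emph{triangle} is a triple of distinct points $U,V,W$ over $A$ such that $D=\acl(UV)$ contains $W$. To \emph{extend the base} is to choose a closed $B\supseteq A$ with $B\ind_AD$, and a type $r_1\in\Omega_B$. We then replace $A$ by $B$, the type $r$ by $r_1$, and $U,V,W$ by $\acl(BU),\acl(BV),\acl(BW)$. By Lemma \ref{expect}.1, restriction to $r_1$ preserves $\EE,E_U,E_V,E_W$ on $H_D$.

\begin{lemma}
\label{split}
Let $U,V,W$ be a triangle. Let $h_1,\ldots,h_t$ be functions of the form $E_W(fg)$ with $f\in H_U$ and $g\in H_V$. After extending the base, each $h_j$ is almost everywhere a measurable function of $(\omega_U,\omega_V)$.
\end{lemma}
\begin{proof}
Let $(U^i,V^i)$, for $i\geq1$, be conjugates of $(U,V)$ over $W$, independent over $W$ from each other and from $D$. The sets $\acl(UU^i)$ and $\acl(VV^i)$ have rank $2$, and together they have rank $3$. By one-basedness their intersection $B^i$ is a point. It is not $U$, since $U,V,V^i$ are independent, and similarly it is not $V$. Hence $U^i\subseteq\acl(UB^i)$ and $V^i\subseteq\acl(VB^i)$. The $U^i$ are non-algebraic and independent over $D$, so the $B^i$ are too. Thus $B=\acl(\bigcup_iB^i)$ is independent from $D$ over $A$.

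Let $h_j=E_W(fg)$, and let $f^i,g^i$ be the conjugates of $f,g$. The functions $f^ig^i-h_j$ have equal norms, and they are pairwise orthogonal by Lemma \ref{expect}.1. So $h_{j,n}=\frac1n\sum_{i\leq n}f^ig^i$ converges to $h_j$ in norm. The nonnegative functions $\epsilon_n=\sum_jE_B\big((h_j-h_{j,n})^2\big)$ on $\Omega_B$ therefore have $\EE\epsilon_n\to0$. By Fatou's lemma, $\liminf\epsilon_n(r_1)=0$ for some $r_1\in\Omega_B$. On $r_1$, each $h_j$ is then an $L^2$-limit of sums of products from $H_{\acl(BU)}\cdot H_{\acl(BV)}$.
\end{proof}

\begin{lemma}
\label{action}
Let $p$ be a non-stationary rank one type over a closed set $A_0$. Then there are a closed $A\supseteq A_0$, a realization $x\notin A$ of $p$, a rank one type $r$ over $A$, a triangle $U=\acl(Ax),V,W$, and an integer $m\geq2$ with the following property. There are uniformly distributed functions $\eta,\xi$ on $r$ with values in $\{1,\ldots,m\}$, defined over $U$ and $W$ respectively, and a function $\pi$ with values in the symmetric group $S_m$, defined over $V$, such that $\eta=\pi\xi$.
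\end{lemma}
\begin{proof}
\emph{Step 1: a triangle.} Start with $A=A_0$. The algebra $H(p)$ contains a nonconstant function. By Lemma \ref{span} it contains one of the form $k(\cdot,c)$, with $k$ defined over $A$ and $\rk(c/A)=1$. Let $r=\tp(c/A)$. Then $k$ takes at least two values on independent pairs from $p\times r$. So for $x\models p$ the function $k(x,\cdot)$ is nonconstant in $H(r)$. Subtracting its mean gives a nonzero $f\in H_U$ with $\EE f=0$, where $U=\acl(Ax)$.

Let $(V,g)$ be an independent conjugate of $(U,f)$. Then $fg\neq0$, since $\EE(f^2g^2)=(\EE f^2)^2$. By Lemma \ref{span}, $h=E_W(fg)\neq0$ for some point $W$. The operators $\EE$, $E_U$ and $E_V$ kill $fg$, and so does $E_W$ if $W\not\subseteq\acl(UV)$. Hence $U,V,W$ is a triangle, and $\EE h=0$. By Lemma \ref{split} we may assume that $h=h(\omega_U,\omega_V)$.

\emph{Step 2: the function $\eta$.} For $\omega\in\Omega_U$ let $h_\omega=h(\omega,\cdot)\in L^2(\Omega_V)$. Since $U\ind_AW$, almost surely $\|h_{\omega_U}\|^2=E_U(h^2)=\EE h^2$.

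Call an automorphism $\sigma$ \emph{free} if it fixes $V$ pointwise and $\sigma D\ind_VD$. Fix such a $\sigma$, denote images under it by primes, and use it to identify $\Omega_{U'}$ with $\Omega_U$. Since $V\ind_AUU'$,
\[K:=E_{\acl(UU')}(hh')=\langle h_{\omega_U},h_{\omega_{U'}}\rangle .\]
The function $K$ is definable, so it takes finitely many values. It lies in $H_{\acl(WW')}$, because $hh'$ does and $E_BE_C=E_{B\cap C}$. So the function
\[J=\one[K=\EE h^2]=\one[h_{\omega_U}=h_{\omega_{U'}}]\]
also lies in $H_{\acl(WW')}$.

Two independent, identically distributed points of a separable metric space are within any given positive distance with positive probability. Here the distance takes finitely many values, so $\EE J>0$. The points $U,W,W'$ are independent, so $E_UJ=\EE J$. Thus almost every value of $h_{\omega_U}$ is an atom of mass $\EE J$. There are therefore finitely many values, say $m$, all equally likely. We have $m\geq2$, since otherwise $h=E_Vh=0$.

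Let $\eta\in\{1,\ldots,m\}$ record the value of $h_{\omega_U}$. Inner products with finitely many $g_j\in H_V$ distinguish these values. So $\eta$ is a function of the $E_U(hg_j)$, and in particular it is defined over $U$. For every free $\sigma$ we have shown that
\begin{equation}
\label{pure}
\one[\eta=\eta']\in H_{\acl(WW')}.
\end{equation}

\emph{Step 3: the functions $\xi$ and $\pi$.} Apply Lemma \ref{split} to the triangle $W,V,U$ and the functions $E_U(hg_j)$. After extending the base, $\eta=\eta(\omega_W,\omega_V)$. An automorphism which is free for the new triangle is free for the old one, so \eqref{pure} remains true.

For $\omega\in\Omega_W$ let $\eta_\omega=\eta(\omega,\cdot)$. Since $V\ind_AWW'$, conditioning \eqref{pure} on $\acl(WW')$ shows that $\one[\eta=\eta']$ equals the measure of the set on which $\eta_{\omega_W}$ and $\eta_{\omega_{W'}}$ agree. So, almost surely, these two functions agree almost everywhere or disagree almost everywhere. Also $E_W\one[\eta=\eta']=1/m$, because $\eta'$ is uniform and $U'\ind_AD$.

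It follows that $\eta_{\omega_W}$ takes exactly $m$ values $\eta_1,\ldots,\eta_m$, each with probability $1/m$, and that any two of them disagree almost everywhere. Let $\xi$ record the value. Let $\pi(\omega_V)$ be the permutation $b\mapsto\eta_b(\omega_V)$. Then $\eta=\pi\xi$. As in Step 2, $\xi$ is a function of finitely many $E_W(\one[\eta=a]\,g)$ with $g\in H_V$, so it is defined over $W$. Finally, $\one[\pi(b)=a]=m\,E_V(\one[\eta=a]\one[\xi=b])$, so $\pi$ is defined over $V$.
\end{proof}

Keep the data of Lemma \ref{action}. Choose a rank one $P\in r$ such that $\eta=\pi\xi$ on $P$ outside a finite set, and $E_A\one[\xi=b]=1/m$ in $H(P)$ for all $b$. Let $\Gamma$ be the group of definable maps $P\to S_m$, modulo agreement outside a finite set. It acts on the maps $P\to\{1,\ldots,m\}$, taken modulo the same relation. As finiteness is definable, these classes are imaginaries. So $\Gamma$ is a directed union of $A$-definable sets, on which the operations are definable.

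We now regard $\eta,\pi,\xi$ as imaginaries. Neither $\eta$ nor $\xi$ lies in $A$, since each differs from an independent conjugate. Nor does $\pi$, since $\eta\notin W$. So they generate $U,V,W$ respectively. The second half of the next proof is a form of the stabilizer argument of \cite{psw,approx}.

\begin{lemma}
\label{group}
There is an $A$-definable subgroup $G_0\leq\Gamma$ of rank one such that $x$ is interalgebraic with an element of $G_0$ over some closed set containing $A$ but not $x$.
\end{lemma}
\begin{proof}
Let $(\pi',\xi')$ be an independent conjugate of $(\pi,\xi)$ over $U$, and put $\gamma=\pi^{-1}\pi'$. Then $\gamma\xi'=\xi$, and $\pi,\pi',\eta$ are independent over $A$. Let $N=\acl(A\pi\pi')$ and $C=\cb_A(\xi\xi'/N)$. Since $\rk(\xi\xi'/N)=1$ and $C\subseteq\acl(A\xi\xi')$, we have $\rk(C/A)\leq1$.

We claim that $\gamma\in C$. Let $(\tilde N,\tilde\gamma)$ be an independent conjugate of $(N,\gamma)$ over $C$. The independence theorem gives $(\xi_1,\xi_1')\equiv_C(\xi,\xi')$, of rank one over $N\tilde N$, with $\gamma\xi_1'=\xi_1=\tilde\gamma\xi_1'$. For $b\leq m$, let $X_b$ be the set of $c\in P$ at which $\gamma(c)$ and $\tilde\gamma(c)$ send $b$ to different places. It meets $\{\xi_1'=b\}$ in a finite set. But $\xi_1'\ind_AN\tilde N$, so $\int\one_{X_b}\one[\xi_1'=b]=\frac1m\int\one_{X_b}$. Hence each $X_b$ is finite, and $\gamma=\tilde\gamma\in N\cap\tilde N=C$.

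As $\pi\gamma=\pi'$, it follows that $\gamma$ has rank one, that $C=\acl(A\gamma)$, and that each of $\pi,\pi'$ is independent from $C$.

Let $Y\subseteq\Gamma$ be an $A$-definable rank one set containing $\pi$. Let $S$ be the set of $g\in\Gamma$ with $Yg\cap Y$ infinite. It is definable and contains $\gamma$. It has rank one, since $\sum_g|Yg\cap Y|=|Y|^2$. For $a\equiv_A\pi$, the element $\Phi=E_A\one_{a^{-1}Y\cap S}$ of $H(S)$ does not depend on $a$. It is nonzero, because $\pi^{-1}Y\cap S$ contains $\gamma\notin\acl(A\pi)$. Extend an $A$-definable representative of $\Phi$ by zero to $\Gamma$.

Suppose that $a\ind_AC$, and let $X\subseteq\Gamma$ be $C$-definable of rank one. If $g\in a^{-1}Y\cap X$ is not algebraic over $Ca$, then $a\notin\acl(Cg)$, so $g\in S$. Together with Lemma \ref{expect}.1, this gives
\[E_C\one_{a^{-1}Y\cap X}=\Phi|_X .\]
Take $X=S\cup\gamma^{-1}S$. Left translation by $\gamma$ is $C$-definable and carries $\pi'^{-1}Y\cap X$ onto $\pi^{-1}Y\cap\gamma X$. So $\gamma$ lies in the group
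\[G_0=\{g\in\Gamma:\Phi(gh)=\Phi(h)\mbox{ for all but finitely many }h\}.\]
This group is contained in $SS^{-1}$, so it is definable. Given $g\in G_0$, choose $h\notin\acl(Ag)$ with $\Phi(h)\neq0$. Then $gh\in S$, so $\rk(g/A)=\rk(gh/Ah)\leq1$. Thus $G_0$ has rank one.

Finally, $\pi,\pi',\xi'$ are independent. Over $\acl(A\pi\xi')$, the elements $\gamma$, $\pi'$, $\eta$ and $x$ are therefore non-algebraic and interalgebraic.
\end{proof}

\begin{fact}[\cite{er}]
\label{rankone}
A unimodular group of rank one, definable in a supersimple theory of finite rank, is (finite-by-abelian)-by-finite.
\end{fact}

Unimodularity here means that two definable surjections between the same two sets, each with fibers of constant finite size, have the same fiber size. It holds in $T$ by counting.

\begin{lemma}
\label{fourier}
The group $G_0$ has a polar subgroup $G$ of finite index.
\end{lemma}
\begin{proof}
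For $g\in G_0$ and $c\in P$, let $e(g,c)$ be the value taken at $c$ by almost all representatives of $g$ in a fixed definable family. Let it be the identity if there is no such value. Then $e$ is $A$-definable and $e(g,\cdot)$ represents $g$. So $e(gh,c)=e(g,c)e(h,c)$ whenever $c\notin\acl(Agh)$.

We extend this generic homomorphism in the usual way. For $c\notin A$, put $\rho_c(g)=e(gh,c)e(h,c)^{-1}$ with $h\in G_0\setminus\acl(Acg)$. Two independent choices $h,h'$ give the same value, as one sees by factoring out $e(h^{-1}h',c)$. Hence all choices do, and $\rho_c:G_0\to S_m$ is a homomorphism. By compactness we obtain a definable family of homomorphisms, indexed by a cofinite subset of $P$. The family separates points, since $\rho_c(g)=e(g,c)$ for $c\notin\acl(Ag)$.

By Fact \ref{rankone}, the elements with finite conjugacy class form a subgroup of finite index. It is definable and its classes have bounded size. So its derived subgroup is finite, by B.~H.~Neumann's theorem \cite{neumann}. Intersecting it with finitely many kernels $\ker\rho_c$ gives a definable abelian subgroup of finite index. This subgroup has finite exponent, so for some prime $\ell$ its $\ell$-torsion subgroup $G$ is infinite. Then $|G|\gtrsim q$, and $G$ has finite index.

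Let $G^*$ be the space of all internal linear maps $G(M)\to\mathbb F_\ell$, so that $|G^*|=|G|$. Those which factor through some $\rho_c$ form a definable family $\Lambda$ which separates points. Hence $\Lambda$ internally spans $G^*$. It is also infinite, so $|\Lambda|\gtrsim q\gtrsim|G^*|$. In a finite group, a symmetric generating set of density $\epsilon$ containing the identity generates the group in at most $3/\epsilon$ steps. So $G^*$ is itself a definable family.

Let $f$ be the indicator of an $M$-definable subset of $G$. All internal characters $\chi$ of $G$ are definable. By \eqref{sum}, the Fourier coefficient $|G|^{-1}\sum f\bar\chi$ is $a_\chi+o(q^{-1/2})$, with $a_\chi$ from a finite set of standard complex numbers. By Parseval's identity only finitely many $a_\chi$ are nonzero. Put $f_0=\sum a_\chi\chi$. All Fourier coefficients of $f-f_0$ are $o(q^{-1/2})$, so Parseval gives $|G|^{-1}\sum|f-f_0|^2=o(1)$. As $f-f_0$ is definable, its support is finite. By saturation the same conclusion holds for subsets with arbitrary parameters.
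\end{proof}

It remains to pass from one extension of $p$ to all of them. Say that a rank one type is \emph{linked} to a definable set $X$ if some realization is interalgebraic with an element of $X$ over a closed set which contains the parameters of the type and of $X$, but not that realization. For $X$ of rank one this is non-orthogonality.

\begin{lemma}
\label{transfer}
Let $p$ be a rank one type over a closed set $A$, linked to a definable abelian group $G$ of rank one. Then $P\rightsquigarrow G$ for some $P\in p$.
\end{lemma}
\begin{proof}
Let $G$ be defined over a closed $B\supseteq A$. Some non-algebraic extension $p_1$ of $p$ to $B$ is linked to $G$. Say $x\models p_1$ is interalgebraic with $g\in G$ over $B'\not\ni x$.

\emph{Every non-algebraic extension $p_2$ of $p$ to $B$ is linked to $G$.} Let $(y,g')$ be an independent conjugate of $(x,g)$ over $B'$, and put $N=\acl(B',g-g')$. Then $x\ind_Ay$, and $x,y$ are non-algebraic and interalgebraic over $N$. By the independence theorem over $A$, there is a conjugate $(x_2,y_1,N_1)$ of $(x,y,N)$ over $A$, independent from $B$, with $x_2\models p_2$ and $y_1\models p_1$. Link $y_1$ to $G$ over a set $B_1$ with $B_1\ind_{By_1}N_1$. Then $x_2$ is non-algebraic and interalgebraic with an element of $G$ over $\acl(N_1B_1)$.

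\emph{If $p_1$ is linked to $G$ and $x,x_0$ are independent realizations of $p_1$, then $x$ is interalgebraic over $Bx_0$ with an element of $G$.} Take $g$ and $B'$ for this $x$ as above. Take $t\in G\setminus\acl(B'x)$ and put $B''=\acl(B't)$. By the independence theorem we may assume that $B''\ind_Bxx_0$ and $x_0\equiv_{B''}x$. Choose $g_0$ with $(x_0,g_0)\equiv_{B''}(x,g)$, and put $\delta=g-g_0$.

The pairs $(x,g+t)$ and $(x_0,g_0+t)$ realize the same rank one type over $B''$. By one-basedness its canonical base is algebraic over $B$ and either pair. So together they have rank at most $3$ over $B$. That is, $\rk(x,x_0,\delta,g_0+t/B)\leq3$. But $\delta$ lies in $\acl(B'xx_0)$ and $g_0+t$ does not. Hence $\delta\in\acl(Bxx_0)$. Also $\delta\notin\acl(Bx_0)$, since otherwise $x\in\acl(B'x_0)$. So $\delta$ is the required element.

Now fix an extension $p_1$ and a realization $x_0$. By compactness, finitely many finite correspondences with $G$, defined over $Bx_0$, cover a cofinite subset of some set in $p_1$. By compactness again, finitely many of these sets, for various $p_1$, cover a cofinite subset of some $P\in p$. Take the union of the correspondences.
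\end{proof}

\begin{proof}[Proof of Proposition \ref{dichotomy}]
Lemmas \ref{action} and \ref{group} link $p$ to $G_0$. Choose the parameters of $G$, and representatives for its cosets, independent over $A$ from the witnesses to this link. Then $p$ is linked to the polar group $G$, and Lemma \ref{transfer} applies.
\end{proof}

\section{Main Theorem}

\begin{theorem}
\label{main}
Let $M$ be ranked with small errors.
\begin{enumerate}
\item $T$ is one-based.
\item Every rank one type over a closed set is stationary or polar.
\item Let $D$ be a rank one set defined over a closed $A\subseteq M^{eq}$, and let $\varphi(x,y)$ define a family of subsets of $D^n$. Then there are $A$-definable sets $P_1,\ldots,P_s\subseteq D$, polynomials $F_1,\ldots,F_k\in\mathbb Q[X_1,\ldots,X_s]$, and formulas $\theta_1,\ldots,\theta_k$ over $A$ partitioning the $y$-sort, such that
\[|\varphi(M,b)|=F_i(|P_1|,\ldots,|P_s|)\quad\mbox{whenever }M\models\theta_i(b).\]
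The degree of $F_i$ is the rank of $\varphi(M,b)$ when this set is nonempty. If every rank one type over every closed set containing $A$ is linked to $D$, the same holds for every formula $\varphi$.
\end{enumerate}
\end{theorem}

Statements 1 and 2 are Propositions \ref{onebased} and \ref{dichotomy}. For statement 3 we treat subsets of $D$ first and then decompose other sets into fibers.

Call a set $Y=\varphi(M,b)$ \emph{counted} if there are a formula $\theta\in\tp(b/A)$ and a rational polynomial of degree at most $\rk Y$, in the cardinalities of some $A$-definable subsets of $D$, whose value is $|\varphi(M,b')|$ for all $b'\in\theta(M)$. This does not depend on the choice of $\varphi$ and $b$. If all members of a family are counted, then by saturation finitely many formulas $\theta$ suffice. The degree is then exactly $\rk Y$, since $|Y|\gtrsim q^{\rk Y}$. So it is enough to show that the sets in question are counted.

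Finite sets are counted, and so are finite disjoint unions of counted sets. We also have the following closure properties.

\begin{lemma}
\label{closure}
Suppose that all definable subsets of $Z$ are counted.
\begin{enumerate}
\item If $Y\to Z$ is a definable map with counted fibers, then $Y$ is counted.
\item If $Z\to Y$ is a definable surjection with finite fibers, then all definable subsets of $Y$ are counted.
\item If $Y\rightsquigarrow Z$, then all definable subsets of $Y$ are counted.
\end{enumerate}
\end{lemma}
\begin{proof}
For 1, partition $Z$ into finitely many definable sets on which the rank and polynomial of the fiber are constant, and add up the products. For 2, partition $Y$ by the size of the fiber and divide. In each case the partition data form a first-order condition on the parameters. For 3, apply 1 and then 2 to the two projections of the correspondence.
\end{proof}

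The next lemma does not assume small errors.

\begin{lemma}
\label{onevar}
If every non-algebraic type in $D$ over $A$ is stationary or polar, then every definable subset of $D$ is counted.
\end{lemma}
\begin{proof}
Let $Y\subseteq D$ be definable. By compactness it suffices to find, in each such type $p$, a set $P$ such that $Y\cap P'$ is counted for all $A$-definable $P'\subseteq P$. If $p$ is stationary, choose $P$ so that $Y\cap P$ is finite or cofinite in $P$.

If $p$ is polar, let $R\subseteq P\times G$ be a finite correspondence with domain $P\subseteq D$, where $P\in p$ and $G$ is polar. For definable $Y'\subseteq P$ put
\[w(g)=\sum_{x\in Y',\ (x,g)\in R}\frac1{|R_x|},\qquad\mbox{so that}\qquad |Y'|=\sum_{g\in G}w(g).\]
The function $w$ is definable and has rational values. Outside a finite set, it is constant on the cosets of a definable subgroup of finite index. So $|Y'|=\alpha|G|+\beta$ with $\alpha,\beta\in\mathbb Q$. In the same way $|P|=\alpha_0|G|+\beta_0$, with $\alpha_0>0$. Therefore
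\[|Y'|=\frac{\alpha}{\alpha_0}(|P|-\beta_0)+\beta .\]
This calculation uses only finitely many numerical data about $G$, $R$ and the subgroups. The existence of parameters defining such objects with the same data is a first-order condition over $A$ on the parameters of $Y'$, and it implies the same equation. So $Y'$ is counted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dichotomy} and Lemma \ref{onevar}, definable subsets of $D$ are counted. By Lemma \ref{closure}.1 and induction, so are definable subsets of $D^n$.

Now assume that every rank one type is linked to $D$. Let $p$ be such a type, over a closed set containing $A$. We claim that $P\rightsquigarrow D$ for some $P\in p$. If $p$ is stationary, this follows by compactness from the uniqueness of its non-algebraic extension. Otherwise $P\rightsquigarrow G$ for some $P\in p$ and some polar group $G$. Choose a link from $p$ to $D$ independently from the parameters of this correspondence. It yields an infinite definable $X\subseteq G$ with $X\rightsquigarrow D$. As $G$ is polar, finitely many translates of $X$ cover a cofinite subset of $G$. So $G\rightsquigarrow D$, and the claim follows. By compactness and Lemma \ref{closure}.3, every set of rank one is counted.

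We finish by induction on rank. Let $Y$ have rank $d\geq2$ and be defined over a closed $A'\supseteq A$. Let $a\in Y$ have rank $d$ over $A'$. Choose a closed $B\supseteq A'$ with $\rk(a/B)=d-1$, and write $\cb_{A'}(a/B)=\acl(A'e)$. By one-basedness $e\in\acl(A'a)$, so $\rk(e/A')=1$. Hence $(a,e)$ lies in an $A'$-definable $R\subseteq Y\times Z$ such that $Z$ has rank one, the fibers over $Y$ are finite, and the fibers over $Z$ have rank less than $d$. By Lemma \ref{closure}, all definable subsets of $R$ and of its domain are counted. By compactness, finitely many such domains cover $Y$ outside a set of rank less than $d$. So $Y$ is counted.
\end{proof}

\section{Additional Results}

We first record that the hypotheses and conclusions of Theorem \ref{main} are sharp.

\begin{example}
\label{sharp}
\begin{enumerate}
\item Finite fields form a one-dimensional asymptotic class \cite{cdm}, and their infinite ultraproducts are not one-based. So statement 1 fails with error $O(q^{d-1/2})$.
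\item Paley graphs also form such a class \cite{ms}. Their limit is the random graph, which is unstable, interprets no infinite group, and does not admit exact counting \cite{amsw}. So statements 2 and 3 fail with error $O(q^{d-1/2})$.
\item In a symplectic space over a fixed prime field, quantifier elimination shows that every definable subset is a Boolean combination of points and affine hyperplanes. The error is $O(1)$, and the non-algebraic $1$-type is polar and not stationary.
\item Consider equivalence relations with $n$ classes, whose class sizes run through all integers from $n$ to $n+\lfloor n^{1/3}\rfloor$. An ultraproduct is ranked with small errors, but its classes have infinitely many cardinalities. So the linking hypothesis in statement 3 is needed.
\end{enumerate}
\end{example}

\begin{proposition}
\label{unstable}
If $M$ is ranked with small errors, then either $T$ is stable or $M$ interprets a polar group.
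\end{proposition}
\begin{proof}
If there is no polar group, then every rank one type over a closed set is stationary. Let $a$ have positive rank over a closed $A$. As in the proof of Theorem \ref{main}, there is a point $C\subseteq\acl(Aa)$ over $A$. The type $\tp(C/A)$ is stationary by Lemma \ref{stat}, and $\tp(a/C)$ is stationary by induction on rank. Hence so is $\tp(a/A)$. A supersimple theory in which all types over closed sets are stationary is stable.
\end{proof}

For one-dimensional asymptotic classes, the structure we have found is also sufficient for small errors.

\begin{proposition}
\label{iff}
Let $M$ be an infinite ultraproduct of a one-dimensional asymptotic class, and let $A=\acl^{eq}(\emptyset)$. Then $M$ has small errors if and only if both of the following hold.
\begin{enumerate}
\item Every infinite $A$-definable $P\subseteq M$ has cardinality $\mu(P)|M|+o(|M|^{1/2})$.
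\item Every non-algebraic $1$-type over $A$ is stationary or polar.
\end{enumerate}
\end{proposition}
\begin{proof}
Necessity follows from Theorem \ref{main}. Conversely, by Lemma \ref{onevar} the cardinality of each definable subset of $M$ is a rational affine function of the cardinalities of $A$-definable subsets. So it has a small error, and Lemma \ref{onedim} applies.
\end{proof}

Finally we pass down to finite structures. Say that a one-dimensional asymptotic class has \emph{error $o(\sqrt n)$} if, for each formula, the bound $C|N|^{1/2}$ in its definition can be replaced by a function of $|N|$ which is $o(|N|^{1/2})$.

\begin{proposition}
\label{classes}
Let $\mathcal C$ be a one-dimensional asymptotic class with error $o(\sqrt n)$. For every formula $\varphi(x,y)$, with $x$ of any length, there is a number $k$ such that in each $N\in\mathcal C$ the sets $\varphi(N,b)$ have at most $k$ different sizes. That is, $\mathcal C$ is a weak multidimensional exact class in the sense of \cite{amsw}.

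If moreover each infinite ultraproduct has a unique non-algebraic $1$-type over $\acl^{eq}(\emptyset)$, then the error term of $\mathcal C$ is $O(1)$.
\end{proposition}
\begin{proof}
By Lemma \ref{onedim}, each infinite ultraproduct $M$ of a sequence from $\mathcal C$ has small errors. Apply Theorem \ref{main} with $D=M$ and $A=\acl^{eq}(\emptyset)$. A sequence of members with unboundedly many sizes would give an ultraproduct with infinitely many, which is impossible.

Under the additional hypothesis, every $A$-definable subset of $M$ is finite or cofinite. So every definable subset of $M$ has cardinality $\alpha|M|+\beta$ with $\alpha,\beta\in\mathbb Q$. A sequence of members and parameters with unbounded errors would contradict this.
\end{proof}

\end{document}
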